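\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cyc}{\sum_{\textup{cyc}}}

\begin{document}
\title{The arithmetic Levi-Civita theorem at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p$ odd, Buium and Miller attached a unique arithmetic Levi-Civita connection to every invertible symmetric matrix $q$ over a ramified $p$-adic ring. We extend their theorem to all primes and to non-symmetric matrices, with torsion prescribed by the antisymmetric part of $q$. We also find its exact range: it holds if and only if $q+q^t$ is invertible. If $q$ has size at least $2$ and $\det(q+q^t)$ is a non-zero non-unit, then there is no metric connection at all, even on the formal neighborhood of a point, whatever the ramification. In particular the theorem in its original form fails at $p=2$ for every metric.
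\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the arithmetic analogue of the Fundamental Theorem of Riemannian Geometry proved by Buium and Miller in \cite[Thm. 1.1]{BM1}. That theorem attaches to a matrix $q$ over a $p$-adic ring a distinguished family of Frobenius lifts on $\GL_n$. It has three hypotheses: $p$ is odd, $q$ is symmetric, and $q$ is invertible.

Our aim is to replace these by the single hypothesis that $q+q^t$ is invertible, and to prove that this hypothesis is necessary. At $p=2$ the outcome is that symmetric metrics of dimension at least $2$ never have metric connections, while every bilinear form that defines a unimodular quadratic form has a Levi-Civita connection.

\subsection{Overview of previous work}
The use of Fermat quotients as derivatives goes back to \cite{Bu95}. Frobenius lifts on $\GL_n$ compatible with a bilinear form were introduced in \cite{BD}. Levi-Civita connections were constructed over unramified rings in \cite{Bu17,Bu19}. The paper \cite{BM1} allows ramification, several Frobenius lifts on the base, and arbitrary torsion symbols. The curvature of its connections is studied in \cite{BM2}. The existence theorems compare as follows.

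\medskip
\begin{center}
\begin{tabular}{||c|c|c|c||}\hline\hline
reference & primes & matrices $q$ & ramification\\ \hline
\cite{Bu17,Bu19} & odd & symmetric, invertible & NO\\ \hline
\cite{BM1} & odd & symmetric, invertible & YES\\ \hline
this paper & all & $q+q^t$ invertible & YES\\ \hline
\end{tabular}
\end{center}
\medskip

Our torsion condition is borrowed from differential geometry. Let $h$ be a bilinear form on a tangent bundle with $h+h^t$ non-degenerate. The formula
\begin{equation}\label{classical}
(h+h^t)(\nabla_i\partial_j,\partial_k)=\partial_ih_{jk}+\partial_jh_{ki}-\partial_kh_{ji}
\end{equation}
defines the connection that preserves $h+h^t$ and has torsion $d(h-h^t)$. See Hitchin \cite[Sec. 2.4]{Hi}, and also \cite{Bi} for connections with skew torsion. What matters for us is that (\ref{classical}) involves no division by $2$.

Obstructions to lifting Frobenius modulo $p^2$ are known for quadric cones \cite{Zd} and for symmetric determinantal hypersurfaces \cite{JS}. Our non-existence theorem concerns the smooth scheme $\GL_n$ and allows arbitrary ramification, so a first order obstruction does not suffice.

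\subsection{Framework and results of this paper}\label{frame}
We use the setting of \cite{BM1}, except that $p$ is any prime. Let $R$ be the completed maximal unramified extension of $\mathbb Z_p$. Let $\pi$ be a prime element of a finite Galois extension of $\mathbb Q_p$, and put $R_\pi=R[\pi]$ and $K_\pi=R_\pi[1/p]$. Fix $s\geq1$ and set $r=p^s$. Fix endomorphisms $\phi_1,\ldots,\phi_n$ of $R_\pi$ that reduce modulo $\pi$ to the $r$-th power map, and put $\delta_ia=(\phi_i(a)-a^r)/\pi$. For an $n\times n$ matrix $x$ of indeterminates put
$$G=\GL_{n/R_\pi},\qquad \cA=R_\pi[x,\det(x)^{-1}]^{\widehat{\ }}.$$

A {\bf $\pi$-connection} is a tuple of endomorphisms $\phi_i^G$ of $\cA$ that extend the $\phi_i$ and reduce modulo $\pi$ to the $r$-th power map. We write $\delta_i^Ga=(\phi_i^G(a)-a^r)/\pi$ and
\begin{equation}\label{christoffel}
\phi_i^G(x)=x^{(r)}\Lambda_i,\qquad \Lambda_i=1+\pi\Gamma_i^t,
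\end{equation}
where $x^{(r)}=(x_{jk}^r)$. The {\bf Christoffel symbols} are the entries $\Gamma_{ij}^k=(\Gamma_i)_{jk}$. We collect them in column vectors $\Gamma_{ij}=(\Gamma_{ij}^k)_k\in\cA^n$.

A {\bf torsion symbol} is a family $L$ of vectors $L_{ij}=-L_{ji}\in\widehat{R_\pi[y]}{}^n$, where $y$ is an $n$-tuple of $n\times n$ matrices of indeterminates. The {\bf torsion} of a $\pi$-connection relative to $L$ is
\begin{equation}\label{torsion}
T_{ij}:=\Gamma_{ij}-\Gamma_{ji}-L_{ij}(\Lambda_1,\ldots,\Lambda_n).
\end{equation}
The connection is {\bf symmetric} with respect to $L$ if all $T_{ij}$ vanish.

For a matrix $X$ write $X^\pm=X\pm X^t$ and $X(v,w)=v^tXw$. Given any $q\in\Mat_n(R_\pi)$, put
$$B:=(x^tqx)^{(r)},\qquad D_i:=\delta_i^G(x^tqx),$$
\begin{equation}\label{omega}
\Omega_{ijk}:=\cyc\bigl((D_i^-)_{jk}-B^-(T_{ij},e_k)\bigr).
\end{equation}
Here $e_1,\ldots,e_n$ is the standard basis, and the sum runs over the cyclic permutations of $i,j,k$. We call the $\pi$-connection {\bf metric} with respect to $q$ if
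\begin{equation}\label{metric}
D_i^+=0\quad\textup{for all } i.
\end{equation}
We call it {\bf $q$-symmetric} with respect to $L$ if
\begin{equation}\label{qsym}
B^+(T_{ij},e_k)+\Omega_{ijk}=0\quad\textup{for all } i,j,k.
\end{equation}
The tensor $\Omega$ is the analogue of $d(h-h^t)$. When $q$ is symmetric and invertible, (\ref{metric}) and (\ref{qsym}) are exactly the metric and symmetry conditions of \cite{BM1}; see Remark \ref{compare}. Our main result is the following.

\begin{theorem}\label{main}
Let $p$ be any prime and let $q\in\Mat_n(R_\pi)$. The following are equivalent.

1) The matrix $q+q^t$ belongs to $\GL_n(R_\pi)$.

2) For each torsion symbol $L$, exactly one $\pi$-connection is both metric with respect to $q$ and $q$-symmetric with respect to $L$.

\noindent If $n\geq2$ and $\det(q+q^t)\neq0$, they are also equivalent to:

3) At least one $\pi$-connection is metric with respect to $q$.
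\end{theorem}

The implication $1)\Rightarrow2)$ for symmetric $q$ is \cite[Thm. 1.1]{BM1}. In the original, symmetric, setting we get the following converse.

\begin{corollary}\label{symmetric}
Let $q\in\Mat_n(R_\pi)$ be symmetric, of rank at least $2$ over $K_\pi$. A $\pi$-connection that is metric with respect to $q$ exists if and only if $p$ is odd and $q\in\GL_n(R_\pi)$.
\end{corollary}

On the other hand, the Gram matrix of an even unimodular lattice, such as $E_8$, has the form $q+q^t$ with $q$ integral. Such a $q$ has a Levi-Civita connection at every prime.

The existence proof rests on an exact nonlinear version of (\ref{classical}). Most of the work goes into the implication $3)\Rightarrow1)$ at $p=2$, which we prove in a stronger, local, form (Theorem \ref{local}). We also show that the term $\Omega$ cannot be omitted at $p=2$ when $n>2$ (Proposition \ref{needed}).

\subsection{Notation and conventions}
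The degree $s$ is fixed and is omitted from the notation. So $X^{(r)}$ always denotes the entrywise $r$-th power. Maps between rings act on matrices entrywise. A hat denotes $\pi$-adic completion. We put $\ell_{ij}=L_{ij}(1,\ldots,1)$, and we consider the ideals $\mathcal P=(x-1)$ and $\mathcal M=(\pi,x-1)$ of $\cA$.

\subsection{Leitfaden}
Section 2 collects elementary facts. Section 3 constructs the Levi-Civita connection. Section 4 proves the non-existence theorem and then deduces Theorem \ref{main} and Corollary \ref{symmetric}.

\section{Preliminaries}

\subsection{$\pi$-connections}
The ring $\cA$ is a $\pi$-adically complete Noetherian domain of characteristic zero. For arbitrary $\Gamma_i\in\Mat_n(\cA)$ the matrices $x^{(r)}(1+\pi\Gamma_i^t)$ are invertible. Hence (\ref{christoffel}) is a bijection between $\pi$-connections and tuples $(\Gamma_1,\ldots,\Gamma_n)$. Each $\phi_i$ fixes $p$ and preserves units, so it preserves the absolute value of $K_\pi$.

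Put $A_i=x^{(r)t}\phi_i(q)x^{(r)}$. Then $A_i\equiv B$ mod $\pi$, and we write $A_i=B+\pi C_i$. Since $\phi_i^G(x^tqx)=\Lambda_i^tA_i\Lambda_i$, we have
\begin{equation}\label{D}
D_i=C_i+\Gamma_iA_i+A_i\Gamma_i^t+\pi\Gamma_iA_i\Gamma_i^t.
\end{equation}
The metric condition is equivalent to
\begin{equation}\label{LAL}
\Lambda_i^tA_i^+\Lambda_i=B^+\quad\textup{for all } i.
\end{equation}
Setting $x=1$ gives
\begin{equation}\label{atone}
B\equiv q^{(r)},\qquad C_i\equiv\delta_iq\quad\textup{mod }\mathcal P.
\end{equation}

\subsection{Forms over the algebraic closure}\label{forms}
Let $\cO$ be the valuation ring of an algebraic closure of $K_\pi$, with maximal ideal $\fm$ and absolute value $|\ |$. Let $V$ be a free $\cO$-module of finite rank. For a polynomial function $f$ on $V$, let $\|f\|$ be the largest absolute value of its coefficients. We use the following standard facts.

a) The residue field is algebraically closed. So $\|f\|=\max_{v\in V}|f(v)|$, and the maximum is attained whenever $v$ mod $\fm$ lies in a certain non-empty Zariski open set. If $|f|$ is a non-zero constant on $V$, then all coefficients of $f$ other than the constant term have absolute value less than $\|f\|$.

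b) Let $w_1,\ldots,w_d\in V$ span $W$, and let $f_1,\ldots,f_d\colon V\to\cO$ be linear forms with $(f_i(w_j))\in\GL_d(\cO)$. Then $V=W\oplus\bigcap\ker f_i$, and both summands are free.

c) Let $Q\colon V\to\cO$ be a quadratic form with polar form $g$, so $g(v,v)=2Q(v)$. If $p$ is odd, $V$ has an orthogonal basis. If $p=2$, there is an orthogonal decomposition $V=V_0\oplus V_1$ with $V_0$ an orthogonal sum of hyperbolic planes and $\|g|_{V_1}\|<1$. Indeed, if $g(v,w)$ is a unit, then $v,w$ span a unimodular plane. This plane splits off by b). It is hyperbolic because on it $Q$ is a product of two integral linear forms.

d) If $p=2$, then
\begin{equation}\label{binom}
(X+Y)^r\equiv X^r+2(XY)^{r/2}+Y^r\quad\textup{mod }4.
\end{equation}
In particular $X\equiv Y$ mod $2$ implies $X^r\equiv Y^r$ mod $4$.

\section{Arithmetic connections at all primes}

\subsection{Metric and $q$-symmetric $\pi$-connections}

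\begin{remark}\label{compare}
1) Let $q$ be symmetric. Then $D_i$ is symmetric, so (\ref{metric}) says that $\phi_i^G(x^tqx)=(x^tqx)^{(r)}$. This is the metric condition of \cite{BM1}. Also $B^-=0$, so $\Omega=0$, and (\ref{qsym}) reads $2B(T_{ij},e_k)=0$. If $q$ is invertible, so is $B$, and this means $T_{ij}=0$.

2) For any $q$ the tensor $\Omega$ is alternating. So for $n=2$ and $q^+$ invertible, `$q$-symmetric' again means `symmetric,' also at $p=2$.

3) For a $2$-form $\beta$ and a classical connection with torsion $\tau$ one has
$$d\beta(X,Y,Z)=\cyc\bigl((\nabla_X\beta)(Y,Z)+\beta(\tau(X,Y),Z)\bigr).$$
By (\ref{D}), $D_i$ corresponds to $\nabla_ih$, while $\Gamma$ and $T$ correspond to the negatives of the classical objects. This explains (\ref{omega}) and (\ref{qsym}).
\end{remark}

\subsection{Formulae}
The next lemma combines our two conditions into one equation.

\begin{lemma}\label{koszul}
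Let $S$ be a commutative ring in which $2$ is not a zero divisor. Let $B,D_i\in\Mat_n(S)$ and $T_{ij}=-T_{ji}\in S^n$ be arbitrary. Define $\Omega$ by (\ref{omega}), and put
\begin{align*}
E_{ijk}:={}&(D_i)_{jk}+(D_j)_{ki}-(D_k)_{ji}\\
&+B(e_k,T_{ij})+B(e_j,T_{ki})-B(T_{jk},e_i).
\end{align*}
Then (\ref{metric}) and (\ref{qsym}) both hold if and only if all $E_{ijk}$ vanish.
\end{lemma}

{\it Proof}. In $E_{ijk}+E_{ikj}$ the terms containing $T$, $D_j$ and $D_k$ cancel in pairs. Thus
\begin{equation}\label{E1}
E_{ijk}+E_{ikj}=(D_i^+)_{jk}.
\end{equation}
Similarly
$$E_{ijk}-E_{jik}=\cyc(D_i^-)_{jk}+2B(e_k,T_{ij})-B^-(T_{jk},e_i)-B^-(T_{ki},e_j).$$
Since $2B(e_k,T_{ij})=B^+(T_{ij},e_k)-B^-(T_{ij},e_k)$, we get
\begin{equation}\label{E2}
E_{ijk}-E_{jik}=B^+(T_{ij},e_k)+\Omega_{ijk}.
\end{equation}
So $E=0$ implies both conditions. Conversely, by (\ref{E1}) and (\ref{E2}) the two conditions give $E_{ijk}=E_{jik}=-E_{jki}$. As in the classical uniqueness argument, three applications give $2E_{ijk}=0$.\qed

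\subsection{Arithmetic Levi-Civita connection}
The following extends all three parts of the Levi-Civita theorem in \cite[Sec. 3.6]{BM1}.

\begin{theorem}\label{LC}
Let $p$ be any prime, let $q\in\Mat_n(R_\pi)$ satisfy $q^+\in\GL_n(R_\pi)$, and let $L$ be a torsion symbol.

1) Exactly one $\pi$-connection is metric with respect to $q$ and $q$-symmetric with respect to $L$.

2) Modulo $\mathcal M$ its Christoffel symbols satisfy
\begin{align*}
\sum_l\Gamma_{ij}^l(q_{lk}+q_{kl})^r\equiv{}&-(\delta_iq_{jk}+\delta_jq_{ki}-\delta_kq_{ji})\\
&+q^{(r)}(e_k,\ell_{ij})+q^{(r)}(e_j,\ell_{ki})-q^{(r)}(\ell_{jk},e_i).
\end{align*}

3) If all $\delta_iq$ and $\ell_{ij}$ vanish modulo $\pi^m$, then all $\Gamma_{ij}^k$ lie in $(\pi^m,\mathcal P)$.
\end{theorem}

\begin{definition}
We call this $\pi$-connection the {\bf arithmetic Levi-Civita connection} of the pair $(q,L)$.
\end{definition}

As in \cite{BM1}, we deduce the theorem from an abstract statement, proved by successive approximation.

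\begin{theorem}\label{abstract}
Let $S$ be a commutative ring in which $2$ is not a zero divisor, and which is $\pi$-adically complete for some $\pi\in S$. Let $B,C_1,\ldots,C_n\in\Mat_n(S)$ with $B^+$ invertible, and let $L_{ij}=-L_{ji}\in\widehat{S[y]}{}^n$. For $\Gamma_1,\ldots,\Gamma_n\in\Mat_n(S)$ put $A_i=B+\pi C_i$ and $\Lambda_i=1+\pi\Gamma_i^t$, and define $D_i$, $T_{ij}$, $\Omega_{ijk}$ by (\ref{D}), (\ref{torsion}), (\ref{omega}).

Then exactly one tuple $\Gamma$ satisfies (\ref{metric}) and (\ref{qsym}). For this tuple $B^+(\Gamma_{ij},e_k)\equiv Z_{ijk}$ mod $\pi$, where
\begin{align*}
Z_{ijk}:={}&-(C_i)_{jk}-(C_j)_{ki}+(C_k)_{ji}\\
&+B(e_k,\ell_{ij})+B(e_j,\ell_{ki})-B(\ell_{jk},e_i).
\end{align*}
Every closed ideal containing all $Z_{ijk}$ contains the entries of $\Gamma$.
\end{theorem}

{\it Proof}. By Lemma \ref{koszul} we must solve $E=0$. Regard the entries of $\Gamma$ as variables. Write $f\sim f'$ if $f-f'$ is $\pi$ times a restricted power series in these variables without constant term. Put $T^0_{ij}=\Gamma_{ij}-\Gamma_{ji}$. Then
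$$T_{ij}\sim T^0_{ij}-\ell_{ij},\qquad (D_i)_{jk}\sim(C_i)_{jk}+B(\Gamma_{ij},e_k)+B(e_j,\Gamma_{ik}).$$
After this substitution, the part of $(D_i)_{jk}+(D_j)_{ki}-(D_k)_{ji}$ that involves $\Gamma$ is
\begin{align*}
&B(\Gamma_{ij},e_k)+B(e_j,\Gamma_{ik})+B(\Gamma_{jk},e_i)+B(e_k,\Gamma_{ji})-B(\Gamma_{kj},e_i)-B(e_j,\Gamma_{ki})\\
&\qquad=B^+(\Gamma_{ij},e_k)-B(e_k,T^0_{ij})-B(e_j,T^0_{ki})+B(T^0_{jk},e_i).
\end{align*}
The terms in $T^0$ cancel against those from the rest of $E_{ijk}$. Hence
$$E_{ijk}\sim B^+(\Gamma_{ij},e_k)-Z_{ijk}.$$

Let $\Gamma^0$ be the solution of $B^+(\Gamma^0_{ij},e_k)=Z_{ijk}$. Since $B^+$ is invertible, $E=0$ is equivalent to an equation
$$\Gamma=\Gamma^0+\pi\Psi(\Gamma),$$
where $\Psi$ is a tuple of restricted power series without constant terms. The right-hand side sends tuples congruent modulo $\pi^\nu$ to tuples congruent modulo $\pi^{\nu+1}$. So it has a unique fixed point, which is congruent to $\Gamma^0$ modulo $\pi$. The fixed point is the limit of the iterates of $0$, and these stay in every closed ideal containing the $Z_{ijk}$.\qed

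\medskip

{\it Proof of Theorem \ref{LC}}. We have $\det B^+\equiv\det(x)^{2r}\det(q^+)^r$ mod $\pi$, so $B^+$ is invertible over $\cA$. All ideals of $\cA$ are closed. Apply Theorem \ref{abstract} with $S=\cA$, and use (\ref{atone}).\qed

\subsection{Torsion at the prime $2$}
The obstruction below is the usual cyclic sum obstruction for alternating forms. Compare the non-existence result for Fedosov connections in \cite{Bu17}.

\begin{proposition}\label{needed}
Let $p=2$, $n>2$ and $q^+\in\GL_n(R_\pi)$. There is a torsion symbol $L$ with entries in $\{0,\pm1\}$ such that no $\pi$-connection is metric with respect to $q$ and symmetric with respect to $L$. If $\pi=2$, every torsion symbol has this last property.
\end{proposition}

{\it Proof}. For a metric connection, (\ref{D}) gives
$$(C_i^+)_{jk}\equiv B^+(\Gamma_{ij},e_k)+B^+(\Gamma_{ik},e_j)\quad\textup{mod }\pi.$$
Suppose the connection is also symmetric. Summing over the cyclic permutations of $(1,2,3)$ gives a congruence of polynomials in $x$:
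\begin{equation}\label{obstruction}
\cyc(C_i^+)_{jk}\equiv\cyc B^+(\ell_{ij},e_k)\quad\textup{mod }\pi.
\end{equation}
Let $x_1,\ldots,x_n$ be the columns of $x$, so that $B^+_{jk}\equiv q^+(x_j,x_k)^r$. Since $B^+_{13}\not\equiv0$, (\ref{obstruction}) cannot hold both for $L=0$ and for the symbol whose only non-zero members are $L_{12}=-L_{21}=e_1$.

Now let $\pi=2$, and suppose (\ref{obstruction}) holds for some $L$. Set $x_3=\cdots=x_n=0$. Then
$$\tfrac12\bigl(q(x_1,x_2)^r+q(x_2,x_1)^r-x_1^{(r)t}\phi_3(q^+)x_2^{(r)}\bigr)$$
is, modulo $2$, a constant multiple of $q^+(x_1,x_2)^r$. So it is additive in $x_1$ modulo $2$. Let $\alpha_a$ and $\beta_a$ be the reductions of the linear forms $q(e_a,\cdot)$ and $q^+(e_a,\cdot)$. Note that $\beta_a\neq0$. Take $x_1=e_a+e_b$ with $a\neq b$. By (\ref{binom}), additivity gives
$$\alpha_a\alpha_b=(\alpha_a+\beta_a)(\alpha_b+\beta_b),\quad\textup{that is,}\quad \frac{\alpha_a}{\beta_a}+\frac{\alpha_b}{\beta_b}=1.$$
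Adding these equations for the three pairs in $\{1,2,3\}$ gives $0=1$.\qed

\begin{remark}
For ramified $R_\pi$ we do not determine whether particular torsion symbols admit a symmetric metric connection. Theorem \ref{main} does not depend on this question.
\end{remark}

\section{Non-existence of metric connections}

\subsection{The local statement}
Let $\phi$ be one of the $\phi_i$. Fix $x_0\in\GL_n(R_\pi)$ and put $\cB=R_\pi[[x-x_0]]$. We consider matrices $\Phi\in\Mat_n(\cB)$ such that
\begin{equation}\label{Phi}
\Phi\equiv x^{(r)}\ \ \textup{mod }\pi,\qquad \Phi^t\phi(q^+)\Phi=B^+.
\end{equation}
By (\ref{LAL}), a metric $\pi$-connection gives such a matrix, namely the image of $\phi_i^G(x)$ under $\cA\to\cB$.

\begin{theorem}\label{local}
Let $q\in\Mat_n(R_\pi)$ with $\det q^+\neq0$. Assume that $n\geq2$ or that $p$ is odd. If (\ref{Phi}) has a solution for some $x_0$, then $q^+\in\GL_n(R_\pi)$.
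\end{theorem}

\begin{remark}
1) Only one Frobenius lift is involved. So the theorem also rules out, at $p=2$ and in rank at least $2$, the Chern connections of \cite[Sec. 3.7]{BM1}.

2) The hypothesis $\det q^+\neq0$ cannot be dropped. For $q=e_1e_1^t$ the matrix $\Phi=x^{(r)}$ solves (\ref{Phi}). This example also explains the rank hypothesis in Corollary \ref{symmetric}.
\end{remark}

\begin{notation}
Let $V=\cO^n$ and $g=q^+$. For $v,w\in V$ put
$$Q(v)=q(v,v),\qquad F(v,w)=q(v,w)^r+q(w,v)^r.$$
For $u=(u_1,\ldots,u_d)\in V^d$ with $d\leq n$ put
$$g_u=(g(u_j,u_k)),\qquad F_u=(F(u_j,u_k)),\qquad \nu_d=\max_{u\in V^d}|\det g_u|.$$
Thus $g_u$ and $F_u$ are the leading $d\times d$ blocks of $x^tq^+x$ and $B^+$, evaluated at any matrix whose first columns are the $u_j$. The function $F$ is symmetric but not bilinear.
\end{notation}

\subsection{Two constraints on determinants}
We turn the local equation (\ref{Phi}) into two statements about polynomials. These can then be tested at points far from $x_0$. Taking determinants in the metric equation is how Legendre symbols arise in \cite{Bu19}. The approximation in Lemma \ref{square} follows the classical treatment of the quadratic defect \cite[\S63]{OM}.

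\begin{lemma}\label{minor}
Let $q$ be arbitrary and assume (\ref{Phi}) has a solution. If $u\in V^d$ satisfies $|\det g_u|=\nu_d$, then $|\det F_u|=\nu_d$.
\end{lemma}

{\it Proof}. Let $P$ and $P'$ be the leading $d\times d$ minors of $x^tq^+x$ and $B^+$. Then $P'=P^\phi(\Phi)$, where $\phi$ acts on the coefficients. This settles the case $P=0$. Otherwise write $P=\eta P_0$ with $\eta\in R_\pi$ and $\|P_0\|=1$, so that $|\eta|=\nu_d$. The polynomial $P'/\phi(\eta)=P_0^\phi(\Phi)$ lies in $K_\pi[x]\cap\cB=R_\pi[x]$. It is congruent to $P_0^r$ modulo $\pi\cB$, and hence modulo $\pi R_\pi[x]$. So it takes a unit value wherever $P_0$ does.\qed

\begin{lemma}\label{square}
Assume that $p=2$, that $\det q^+\neq0$, and that (\ref{Phi}) has a solution. Let $c$ be a variable and $u(c)$ a basis of $\cO[c]^n$. Suppose that $\det F_{u(c)}$ is a constant multiple of a polynomial $S\in\cO[c]$ with
$$S\equiv1+\alpha c^l\quad\textup{mod }4$$
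for some $\alpha\in\cO$ and $l\geq1$. Then $|\alpha|\leq|4|$.
\end{lemma}

{\it Proof}. The polynomial $U=\det B^+/\phi(\det q^+)$ equals $(\det\Phi)^2$. So $U\in R_\pi[x]$ and $U\equiv\det(x)^{2r}$ mod $\pi$.

Let $|2|=|\pi|^e$. We show by induction on $j\leq e$ that $\det\Phi$ is congruent to a polynomial modulo $\pi^j$. The case $j=0$ is trivial. Suppose $\det\Phi=f+\pi^jh$ with $f\in R_\pi[x]$, $h\in\cB$ and $j<e$. Then
$$\pi^{-2j}(U-f^2)=h^2+2\pi^{-j}fh\equiv h^2\quad\textup{mod }\pi.$$
A power series over a field of characteristic $2$ whose square is a polynomial is itself a polynomial. So $h$ is a polynomial modulo $\pi$, which completes the induction. Taking $j=e$, we see that $U$ is a square modulo $4$ in $R_\pi[x]$.

Both $U(u(0))$ and $S(0)$ are units, and all units of $\cO$ are squares. So in $\cO[[c]]$ we can write $1+\alpha c^l=f_1^2(1+4h_1)$. After rescaling $f_1$ we may assume $h_1(0)=0$. Since $(1+4X)^{1/2}\in\mathbb Z[[X]]$, the binomial series $(1+\alpha c^l)^{1/2}$ has coefficients in $\cO$. When $j$ is a power of $2$ we have
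$$\left|\binom{1/2}{j}\alpha^j\right|=|2|\,|\alpha/4|^j.$$
Letting $j$ grow gives $|\alpha|\leq|4|$.\qed

\medskip

{\it Proof of Theorem \ref{local} for $p$ odd}. Let $u$ be a basis of $V$ that is orthogonal for $g$. Since $r$ is odd, $F_u$ is diagonal, with entries $2Q(u_j)^r$. So $|\det F_u|=|\det g|^r$. Lemma \ref{minor} gives $|\det g|^r=|\det g|$, whence $|\det g|=1$.\qed

\subsection{The prime $2$: the hyperbolic part}
In this subsection and the next we assume that $p=2$, $n\geq2$, $0<|\det g|<1$, and that (\ref{Phi}) has a solution. We shall reach a contradiction.

Write $V=V_0\oplus V_1$ as in \ref{forms} c), and let $2m$ be the rank of $V_0$. Then $V_1\neq0$, and $\kappa:=\|Q|_{V_1}\|$ is positive.

\begin{lemma}\label{schur}
Assume $m\geq1$. Let $y_1,\ldots,y_{2m}$ be a basis of $V_0$ and let $w\in V_1$. Put $a=Q(y_1)$, $b=Q(w)$, $\lambda_k=q(w,y_k)$ and
$$u(c)=(y_1,\ldots,y_{2m},w+cy_1).$$
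Then $\det F_{u(c)}$ is the product of a unit of $\cO$ and $2S(c)$, where
\begin{align*}
S(c)={}&(b+ac^2)^r+a^rc^{2r}-c^r\bigl((ac+\lambda_1)^r+(ac-\lambda_1)^r\bigr)\\
&+4H(\lambda_1,\ldots,\lambda_{2m},c)
\end{align*}
and $H$ is a homogeneous polynomial of degree $2r$ with coefficients in $\cO$.
\end{lemma}

{\it Proof}. Let $M=(F(y_j,y_k))$. Since $F(v,v')\equiv g(v,v')^r$ mod $2$, the matrix $M$ is invertible over $\cO$. It is symmetric with diagonal entries in $2\cO$. The same then holds for $M^{-1}=M^{-1}MM^{-1}$.

In $F_{u(c)}$, subtract $c^r$ times the first row from the last, and do the same with the columns. Note that $q(y_k,w)=-\lambda_k$. The last diagonal entry becomes twice the first line of the formula for $S$. The other entries of the last row and column become
\begin{align*}
\rho_k={}&\bigl(\lambda_k+cq(y_1,y_k)\bigr)^r+\bigl(-\lambda_k+cq(y_k,y_1)\bigr)^r\\
&-c^r\bigl(q(y_1,y_k)^r+q(y_k,y_1)^r\bigr).
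\end{align*}
Each $\rho_k$ is twice a form of degree $r$ in $(\lambda_k,c)$ with coefficients in $\cO$. So $-\frac12\rho^tM^{-1}\rho$ has the shape $4H$. The Schur complement formula now gives $\det F_{u(c)}=2S(c)\det M$.\qed

\begin{lemma}\label{kappa}
We have $\kappa=1$ and $\|g|_{V_1}\|\leq|2|$.
\end{lemma}

{\it Proof}. In an odd number of variables, half the determinant of the polar form is a polynomial with integer coefficients in the coefficients of the quadratic form. Replacing $Q|_{V_1}$ by $0$ changes $Q$ by a form of norm $\kappa$, and makes $\det g_u$ vanish for all $u\in V^{2m+1}$. Hence $\nu_{2m+1}\leq|2|\kappa$. Choose $w\in V_1$ such that $b=Q(w)$ has absolute value $\kappa$. The bound is attained by any basis of $V_0$ followed by any vector of $w+V_0$.

Suppose $\kappa<1$. If $m=0$, Lemma \ref{minor} gives $|2b^r|=|2|\kappa$, which is false. If $m\geq1$, take a basis of $V_0$ with all $Q(y_k)=0$, ordered so that $|\lambda_1|=\max_k|\lambda_k|$. By Lemmas \ref{minor} and \ref{schur}, the polynomial
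$$S(c)=b^r-2\lambda_1^rc^r+4H(\lambda_1,\ldots,\lambda_{2m},c)$$
has absolute value $\kappa$ at every $c\in\cO$. Since $|b^r|<\kappa$, the value at $c=0$ gives $\kappa\leq|4\lambda_1^{2r}|$. But then $|S(\lambda_1)|=|2\lambda_1^{2r}|>\kappa$. So $\kappa=1$.

Now suppose $\sigma:=\|g|_{V_1}\|>|2|$. Choose $w,w'\in V_1$ with $|g(w,w')|=\sigma$. Let $u$ consist of a basis of $V_0$ followed by $w,w'$. Then $|\det g_u|=\sigma^2$. In a basis adapted to $V_0\oplus V_1$, every minor of $g$ of size $2m+2$ uses at least two rows from $V_1$. So $\nu_{2m+2}=\sigma^2$ by the Cauchy--Binet formula. On the other hand, the entries in the last two rows of $F_u$ have absolute value at most $\max(\sigma^r,|2|)<\sigma$. This contradicts Lemma \ref{minor}.\qed

\medskip

To apply Lemma \ref{square} we need bases in which $F$ is block diagonal. They come from an auxiliary bilinear form.

\begin{notation}
Fix $\zeta\in\cO$ with $\zeta^r=-1$, and put $\theta=|1\pm\zeta|=|2|^{1/r}$. Define bilinear forms on $V$, with values in the fraction field of $\cO$, by
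$$\gamma(v,w)=\frac{g(v,w)}{1+\zeta},\qquad \xi(v,w)=\frac{q(v,w)-\zeta q(w,v)}{1+\zeta}=\gamma(v,w)-q(w,v).$$
Then $|\xi(v,v)|=|Q(v)|$, and
\begin{equation}\label{orth}
\xi(v,w)=0\quad\Longrightarrow\quad F(v,w)=0.
\end{equation}
\end{notation}

\begin{lemma}\label{mzero}
We have $m=0$.
\end{lemma}

{\it Proof}. Suppose $m\geq1$. By Lemma \ref{kappa} there is $w\in V_1$ with $Q(w)=1$. The quadratic form $Q(y)-q(w,y)^2$ on $V_0$ is non-zero modulo $\fm$, because its polar form is congruent to $g$. So there is a basis $y_1,\ldots,y_{2m}$ of $V_0$ for which, in the notation of Lemma \ref{schur}, $a-\lambda_1^2$ is a unit.

Consider the linear forms $(1+\zeta)\xi(y_k,\cdot)$ and $\xi(w,\cdot)$. Since $\|g(w,\cdot)\|\leq|2|<\theta$, they are integral on $V$, and they are congruent modulo $\fm$ to $g(y_k,\cdot)$ and $-q(\cdot,w)$. Modulo $\fm$, their matrix on $W=V_0\oplus\cO w$ is block triangular with diagonal blocks $g|_{V_0}$ and $-1$. By \ref{forms} b), $V=W\oplus W'$ with $\xi(W,W')=0$.

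Complete the tuple $u(c)$ of Lemma \ref{schur} by a basis of $W'$. By (\ref{orth}), the determinant of $F$ on the resulting basis is a constant multiple of $S(c)$. By (\ref{binom}),
$$S(c)\equiv1+2(a^{r/2}-\lambda_1^r)c^r\quad\textup{mod }4.$$
The element $a^{r/2}-\lambda_1^r$ is congruent to $(a-\lambda_1^2)^{r/2}$ modulo $2$, so it is a unit. This contradicts Lemma \ref{square}.\qed

\subsection{The prime $2$: forms with even polar form}
We now know that $\|g\|\leq|2|$ and that there is $z\in V$ with $Q(z)=1$. So $\|\gamma\|\leq\theta^{r-1}$ and $\xi$ is integral. By \ref{forms} b),
$$V=\cO z\oplus V',\qquad V':=\{v\in V:\xi(z,v)=0\}.$$

\begin{lemma}\label{small}
For all $y,y'\in V'$ we have $|Q(y)|^r\leq|4|$ and $|F(y,y')|\leq|4|$.
\end{lemma}

{\it Proof}. As functions on $V\times V$ we have $F=(\xi+\zeta\gamma)^r+(\xi-\gamma)^r$. Hence
\begin{equation}\label{expand}
F-2\xi^r=\sum_{j=1}^{r-1}\binom rj\bigl(\zeta^j+(-1)^j\bigr)\xi^{r-j}\gamma^j.
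\end{equation}
The numerical coefficients have absolute value at most $|2|\theta$. So the $j$-th term has absolute value at most $|4|\,\theta^{(r-1)(j-1)}|\xi|^{r-j}$. In particular $F\equiv2\xi^r$ mod $4$. Put $\mu=\|\xi|_{V'}\|$, so that $\|Q|_{V'}\|\leq\mu\leq1$. It suffices to prove
\begin{equation}\label{goal}
\|Q|_{V'}\|\leq\theta^2\quad\textup{and}\quad\mu\leq\theta.
\end{equation}

This is clear if $\mu\leq\theta^2$, so assume $\mu>\theta^2$. Terms with $j>1$ occur in (\ref{expand}) only if $r\geq4$, and then $\theta^{r-1}<\mu$. Also $|\xi(v,y)|\leq\mu$ for $v\in V$ and $y\in V'$. Therefore
\begin{equation}\label{estimate}
|F(v,y)-2\xi(v,y)^r|\leq|4|\mu^{r-1}\qquad(v\in V,\ y\in V').
\end{equation}

We choose a tuple $Y$ of one or two vectors of $V'$, with $|Q(y_1)|=\|Q|_{V'}\|$. If $\|Q|_{V'}\|=\mu$, we take $Y=(y_1)$. Otherwise $\xi|_{V'}$, divided by a scalar of absolute value $\mu$, reduces to a non-zero alternating form. By \ref{forms} a) we can then choose $Y=(y_1,y_2)$ with, in addition, $|\xi(y_1,y_2)|=\mu$. In both cases $(\xi(y_j,y_k))$ is an invertible matrix over $\cO$ times a scalar of absolute value $\mu$. By \ref{forms} b), the span of $Y$ has a complement $W'$ in $V'$ with $\xi(y_k,W')=0$ for all $k$.

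Let $M=F_Y$. Since $\mu>\theta^2\geq|2|$, we have $|4|\mu^{r-1}<|2|\mu^r$. So by (\ref{estimate}), $M$ is an invertible matrix over $\cO$ times a scalar of absolute value $|2|\mu^r$.

Let $\varepsilon$ be a column with entries in $\{0,1\}$, and put $y=\sum\varepsilon_ky_k$. Consider the basis formed by $z+cy$, the tuple $Y$, and a basis of $W'$. By (\ref{orth}), the determinant of $F$ on this basis is a constant multiple of
$$S(c)=Q(z+cy)^r-\tfrac12f^tM^{-1}f,\qquad f_k:=F(z+cy,y_k).$$
We have $\xi(z+cy,y_k)=c\sum_j\varepsilon_j\xi(y_j,y_k)$. So (\ref{estimate}) and the binomial formula give
$$f=c^rM\varepsilon+\rho,\qquad\|\rho_k\|\leq|4|\mu^{r-1}.$$
It follows that $\|\frac12\rho^tM^{-1}\rho\|\leq|4|\mu^{r-2}\leq|4|$. Hence $\frac12f^tM^{-1}f\equiv\frac12c^{2r}\varepsilon^tM\varepsilon$ mod $4$. Moreover $Q(z+cy)\equiv1+Q(y)c^2$ mod $2$. By (\ref{binom}) we obtain
\begin{equation}\label{Smod4}
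S(c)\equiv1+2Q(y)^{r/2}c^r+\bigl(Q(y)^r-\tfrac12\varepsilon^tM\varepsilon\bigr)c^{2r}\quad\textup{mod }4.
\end{equation}

First take $y=y_1$. The last term of (\ref{Smod4}) vanishes, and Lemma \ref{square} gives $|Q(y_1)|\leq\theta^2$. This is the first inequality in (\ref{goal}). It shows that $\|Q|_{V'}\|<\mu$, so $Y$ has two members.

Next take $y=y_1+y_2$. By the inequality just proved, (\ref{Smod4}) becomes $S\equiv1-F(y_1,y_2)c^{2r}$ mod $4$. By (\ref{estimate}) and Lemma \ref{square}, $|2|\mu^r=|F(y_1,y_2)|\leq|4|$. Thus $\mu\leq\theta$.\qed

\medskip

{\it Proof of Theorem \ref{local} for $p=2$}. The linear form $\frac12g(z,\cdot)$ is integral and equals $1$ at $z$. So $V=\cO z\oplus V''$, where $V''$ is its kernel. The projection $V'\to V''$ along $z$ is bijective. Since $n\geq2$ and $\det g\neq0$, the number $\kappa'=\|Q|_{V''}\|$ is positive. For $v,v'\in V''$ and $t,t'\in\cO$ we have
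\begin{equation}\label{two}
\det g_{(tz+v,\,t'z+v')}=4Q(tv'-t'v)+\det g_{(v,v')}.
\end{equation}
In particular $\nu_2\geq|4|\kappa'$.

We first show that $\kappa'\leq|4|$. If $\nu_2=|4|\kappa'$, then by (\ref{two}) the maximum $\nu_2$ is attained at a pair $u=(z,y)$ with $y\in V'$. For this pair $\det F_u=4Q(y)^r$, by (\ref{orth}). If $\nu_2>|4|\kappa'$, then by (\ref{two}) the maximum is attained at a pair $u$ of vectors of $V'$. In both cases Lemmas \ref{minor} and \ref{small} give $\nu_2=|\det F_u|\leq|16|$. So $\kappa'\leq|4|$.

Now $|\det g_{(v,v')}|\leq\kappa'^2\leq|4|\kappa'$ for $v,v'\in V''$, so $\nu_2=|4|\kappa'$. Choose $w\in V''$ such that $b=Q(w)$ has absolute value $\kappa'$, and put $\lambda=q(w,z)$. The pair $(z,w+cz)$ attains $\nu_2$ for every $c\in\cO$. By Lemma \ref{minor}, the polynomial
$$S(c)=\tfrac14\det F_{(z,w+cz)}=(b+c^2)^r-\Bigl(\sum_{j\textup{ even}}\binom rj\lambda^jc^{r-j}\Bigr)^2$$
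has constant absolute value $\kappa'$ on $\cO$. Since $S(0)=b^r-\lambda^{2r}$ and $|b^r|<\kappa'$, we get $|\lambda|^{2r}=\kappa'$. The coefficient of $c^r$ in $S$ is
$$\binom r{r/2}b^{r/2}-\lambda^r\sum_{j\textup{ even}}\binom rj^2.$$
The first term has absolute value at most $|2|\kappa'$. The sum is congruent to $2$ modulo $4$. So the coefficient has absolute value $|2|\sqrt{\kappa'}$, which is at least $\kappa'$ because $\kappa'\leq|4|$. This contradicts \ref{forms} a).\qed

\subsection{Conclusion of the proofs}\

{\it Proof of Theorem \ref{main}}. Theorem \ref{LC} gives $1)\Rightarrow2)$, and $2)\Rightarrow3)$ is trivial. Theorem \ref{local} gives $3)\Rightarrow1)$ when $\det q^+\neq0$ and either $n\geq2$ or $p$ is odd. It remains to see that 2) fails in the two other cases, in both of which 1) fails. Take $L=0$. We show that any solution gives rise to a second one.

If $n=1$ and $p=2$, replace $\Lambda_1$ by $-\Lambda_1$.

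If $\det q^+=0$, choose a non-zero $v\in\cA^n$ with $A_1^+v=0$, and replace $\Gamma_{11}$ by $\Gamma_{11}+v$. This preserves (\ref{LAL}) and all $T_{ij}$. It also preserves $\Omega$. Indeed, $\Omega_{ijk}$ vanishes unless $i,j,k$ are distinct, and in that case it does not involve $\Gamma_{11}$.\qed

\medskip

{\it Proof of Corollary \ref{symmetric}}. Here $q^+=2q$, so the case $\det q\neq0$ follows from Theorem \ref{main}. Suppose $q$ has rank $d$ with $2\leq d<n$. Choose pairwise orthogonal vectors $y_1,\ldots,y_d\in V$ on which $Q$ takes the same non-zero value $a$. For $u=(y_1,\ldots,y_d,y_1+y_2)$ we have
$$\det F_u=(2a^r)^{d+1}(2^r-2)\neq0,$$
whereas $\nu_{d+1}=0$. By Lemma \ref{minor} there is no metric $\pi$-connection.\qed

\end{document}
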